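\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^+}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Selfdecomposable laws are monotonically selfdecomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper proves that every selfdecomposable law on the line has a starlike Cauchy transform. Hence, L\'evy's class $L$ is contained in the class of selfdecomposable laws of monotone probability. This inclusion was left open by Franz, Hasebe and Schlei{\ss}inger, who established its free analogue. A converse is also obtained: a L\'evy process is selfdecomposable if and only if its marginal laws are monotonically selfdecomposable along a sequence of times tending to zero. Further, every selfdecomposable law is the law of the mean of a Dirichlet process of any prescribed total mass $c\le1$. The bound $1$ is optimal, and the statement fails in high dimensions. The atoms, stochastic ordering and small-time limit of the corresponding base measures are identified. No moment or smoothness assumptions are required.
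\end{abstract}

\section{Introduction}

Selfdecomposable laws, also known as L\'evy's class $L$, are the limits of normalised partial sums of independent, uniformly negligible random variables. They are also the stationary laws of Ornstein--Uhlenbeck type processes, see \cite{JV,Sato}. The class contains the stable, gamma, Student, lognormal and generalised hyperbolic laws. The main general result about their shape is Yamazato's theorem \cite{Yam}, which states that they are all unimodal.

The definition of selfdecomposability involves only dilations and a convolution, so it has a counterpart for each notion of independence. In free probability, Hasebe and Thorbj{\o}rnsen \cite{HT} proved an analogue of Yamazato's theorem. For Muraki's monotone convolution \cite{Mur}, the class was introduced by Franz, Hasebe and Schlei{\ss}inger \cite{FHS}. They showed that a law is monotonically selfdecomposable exactly when its Cauchy transform $G$ is starlike, which is expressed by the inequality
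\begin{equation}\label{star}
\Im\frac{G'(z)}{G(z)}\ge0,\qquad \Im z>0 .
\end{equation}
They proved that all freely selfdecomposable laws satisfy \eqref{star}. They also proved that unimodal laws, and hence all laws in $L$, have univalent Cauchy transforms. Whether the laws in $L$ have the stronger property \eqref{star} was left open. The answer was available in special cases. For instance, it is positive for the normal law, which is freely selfdecomposable by \cite{HST}. The difficulty is that $L$ is described through the Fourier transform, whereas \eqref{star} is a nonlinear condition on the Cauchy transform.

The same question has a statistical form. The law of the mean of a Dirichlet process is linked to its base measure by the Cifarelli--Regazzini identity \cite{CR}, a version of the Markov--Krein correspondence \cite{Kerov}. Formulas that recover the base measure from the law of the mean were obtained in \cite{GLP}. However, not every law is a Dirichlet mean, and to use such formulas one has to know that they produce a nonnegative measure. For total mass one this is condition \eqref{star}. A related known fact is that a generalised gamma convolution with finite Thorin measure and no drift is the product of a gamma variable and an independent Dirichlet mean, see \cite{JRY}. On the circle, the closest result is the theorem of Ruscheweyh and Sheil-Small \cite{RSS} on Hadamard products of starlike functions of order $1/2$. Neither of these two results is used below.

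This paper proves \eqref{star} for the whole class $L$, and also for convolutions of its members with log-concave laws. The proof superposes on the given variable two independent gamma components of opposite signs and of a very large scale. The superposition is unimodal by Yamazato's theorem. When the shape parameters have the right sum, the rescaled derivative of its density converges to the imaginary part of a rotated Cauchy transform. The angle of rotation is set by the difference of the shape parameters. Varying this angle shows that the argument of $G$ is monotone on horizontal lines.

It is known that unimodality of all marginals of a L\'evy process does not imply selfdecomposability, see \cite{Med}. It turns out that \eqref{star} does. Thus, starlikeness is a shape property of the marginals which characterises the class $L$.

Section~\ref{sec:pre} fixes the notation and states the results used from the literature. Section~\ref{sec:main} proves the main theorem and studies the base measures. Section~\ref{sec:lim} contains a small-time limit theorem, the converse, and the results on sharpness. Open questions are listed in Section~\ref{sec:con}.

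\section{Preliminaries}\label{sec:pre}

The open upper half-plane is denoted by $\Cp$. Powers, logarithms and arguments take their principal values. If $X$ has law $\mu$, then $D_r\mu$ is the law of $rX$ and $\varphi(s)=Ee^{isX}$. The letter $C$ stands for positive constants whose values may change from line to line.

An infinitely divisible law $\mu$ with triplet $(\gamma,\sigma^2,\Pi)$ has the cumulant function
\[
\mathcal K(s):=\log\varphi(s)=i\gamma s-\frac{\sigma^2s^2}{2}+\int_\R\big(e^{isx}-1-isx\one_{|x|\le1}\big)\Pi(dx),
\]
where the logarithm is the continuous one with $\mathcal K(0)=0$. The law with cumulant function $t\mathcal K$ is denoted by $\mu^t$. If $h,h',h''$ are continuous and vanish at infinity, then by \cite[Theorem 31.5]{Sato}
\begin{equation}\label{gen}
\lim_{t\to0}\frac1t\int_\R\big(h-h(0)\big)d\mu^t=\gamma h'(0)+\frac{\sigma^2}{2}h''(0)+\int_\R\big(h(x)-h(0)-h'(0)x\one_{|x|\le1}\big)\Pi(dx).
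\end{equation}

A law $\mu$ belongs to $L$ if for each $r\in(0,1)$ there is a law $\mu_r$ with $\mu=D_r\mu*\mu_r$. By \cite[Corollary 15.11]{Sato}, this holds if and only if $\mu$ is infinitely divisible and
\begin{equation}\label{kfun}
\Pi(dx)=\frac{k(x)}{|x|}\,dx,
\end{equation}
where $k\ge0$ is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. The class $L$ contains the gamma and Cauchy laws. It is closed under convolutions, convolution powers and the maps $D_r$, $r\in\R$.

A law is unimodal with mode $m$ if its distribution function is convex on $(-\infty,m)$ and concave on $(m,\infty)$. A law is log-concave if it is a point mass or has a log-concave density.

\begin{theorem}\label{th:yam}{\rm \cite{Ibr,Yam}}
Every law in $L$ is unimodal. The convolution of a unimodal law and a log-concave law is unimodal.
\end{theorem}

For a law $\mu$, a number $c>0$ and $z\in\Cp$, put
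\begin{equation}\label{Hc}
H_c(z):=\int_\R\frac{\mu(dx)}{(z-x)^c}=\frac{e^{-i\pi c/2}}{\Gamma(c)}\int_0^\infty s^{c-1}e^{isz}\varphi(-s)\,ds .
\end{equation}
The second expression follows from the gamma integral and shows that $H_c$ determines $\mu$. One has $H_c'=-cH_{c+1}$. By dominated convergence, $z^cH_c(z)\to1$ as $z\to\infty$ in the cone $|\Re z|\le\Im z$. Wherever $H_c\ne0$, define
\[
S_c(z):=\frac{H_{c+1}(z)}{H_c(z)}=-\frac{H_c'(z)}{cH_c(z)} .
\]
If $c\le1$, then the values $(z-x)^{-c}$ lie in the convex sector $-\pi c<\arg w<0$. In this case $H_c$ has no zeros and
\begin{equation}\label{polar}
H_c(z)=|H_c(z)|\,e^{-i\pi c(1-R_c(z))},\qquad 0<R_c(z)<1 .
\end{equation}
Differentiating the argument in the horizontal direction gives
\begin{equation}\label{Rx}
\Im S_c(x+iy)=-\pi\,\frac{\partial}{\partial x}R_c(x+iy).
\end{equation}

The Cauchy transform of $\mu$ is $G_\mu:=H_1$, and $F_\mu:=1/G_\mu$. So \eqref{star} means that $\Im S_1\le0$. The following consequences of the Nevanlinna representation will be used, see \cite{Akh,BV}.
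\begin{itemize}
\item A holomorphic function $S$ on $\Cp$ is the Cauchy transform of a law if and only if $\Im S\le0$ and $iyS(iy)\to1$ as $y\to\infty$.
\item For each holomorphic $F:\Cp\to\Cp$, the limit of $F(iy)/(iy)$ as $y\to\infty$ exists and equals $\inf_z\Im F(z)/\Im z$. It equals $1$ if and only if $F=F_\nu$ for a law $\nu$.
\end{itemize}

The monotone convolution $\mu\rhd\nu$ is the law defined by $F_{\mu\rhd\nu}=F_\mu\circ F_\nu$. Following \cite{FHS}, a law $\mu$ is called monotonically selfdecomposable if for each $r\in(0,1)$ there is a law $\mu_r$ with
\begin{equation}\label{msd}
\mu=D_r\mu\rhd\mu_r .
\end{equation}

\begin{theorem}\label{th:CR}{\rm \cite{CR,FT,LR}}
Let $c>0$, let $\alpha$ be a law with $\int\log(1+|v|)\alpha(dv)<\infty$, and let $P$ be a Dirichlet process with parameter $c\alpha$. Then $M=\int vP(dv)$ is almost surely well defined and
\begin{equation}\label{CR}
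E(z-M)^{-c}=\exp\Big(-c\int_\R\log(z-v)\,\alpha(dv)\Big),\qquad z\in\Cp .
\end{equation}
\end{theorem}

The law of $M$ will be called a Dirichlet mean of order $c$ with base measure $\alpha$. For such a law, \eqref{CR} gives $S_c=G_\alpha$. In particular, the base measure is unique.

\section{Starlikeness of selfdecomposable laws}\label{sec:main}

This section first reduces both problems to the sign of $\Im S_c$ and then establishes this sign. The reduction is essentially known, see \cite{Kerov} for part (i) with $c=1$ and \cite{FHS} for part (ii). A proof is included to cover laws without moments.

\begin{proposition}\label{prop:red}
Let $\mu$ be a law on $\R$.
\begin{itemize}
\item[{\rm(i)}] For $c\in(0,1]$, the law $\mu$ is a Dirichlet mean of order $c$ if and only if $\Im S_c\le0$ on $\Cp$.
\item[{\rm(ii)}] The law $\mu$ is monotonically selfdecomposable if and only if $\Im S_1\le0$ on $\Cp$.
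\end{itemize}
\end{proposition}

\begin{proof}
(i) Necessity follows from $S_c=G_\alpha$. Conversely, let $\Im S_c\le0$. As $iyS_c(iy)\to1$, there is a law $\alpha$ with $S_c=G_\alpha$. Then
\[
\frac{d}{dy}\log\big(y^c|H_c(iy)|\big)=\frac cy+c\Im G_\alpha(iy)=c\int_\R\frac{v^2}{y(y^2+v^2)}\,\alpha(dv).
\]
Integration over $y\in(1,\infty)$ gives $\frac c2\int\log(1+v^2)\alpha(dv)=-\log|H_c(i)|<\infty$. So Theorem~\ref{th:CR} applies to $\alpha$. The right-hand side of \eqref{CR} has the same logarithmic derivative as $H_c$, and both functions are equivalent to $(iy)^{-c}$ at $z=iy$, $y\to\infty$. Hence, they coincide, and $\mu$ is the law of $M$.

(ii) Write $G=G_\mu$. Since $G_{D_r\mu}(z)=r^{-1}G(z/r)$, identity \eqref{msd} is equivalent to
\begin{equation}\label{Phi}
G(\Phi_r(z))=rG(z),\qquad \Phi_r=F_{\mu_r}/r .
\end{equation}

Let $\Im S_1\le0$. By (i), $-G/G'=F_\alpha$ for a law $\alpha$. By the Berkson--Porta theorem \cite{BP}, a holomorphic map of $\Cp$ into itself is the generator of a semigroup of holomorphic self-maps of $\Cp$. Let $(\Psi_t)_{t\ge0}$ be the semigroup with $\partial_t\Psi_t=F_\alpha(\Psi_t)$. Then $\partial_tG(\Psi_t)=-G(\Psi_t)$, so $G(\Psi_t)=e^{-t}G$. As $\Im F_\alpha(z)\ge\Im z$, one also has $\Im\Psi_t(z)\ge e^t\Im z$. Therefore, $\Psi_t(iy)/(iy)$ tends to a number $b\ge e^t$. Letting $y\to\infty$ in $G(\Psi_t(iy))=e^{-t}G(iy)$ shows that $b=e^t$. Thus, for $r=e^{-t}$ there is a law $\mu_r$ with $F_{\mu_r}=r\Psi_t$, and \eqref{Phi} holds.

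Now let \eqref{Phi} hold for all $r\in(0,1)$. Let us first show that
\begin{equation}\label{Phiid}
\Phi_r(z)\to z,\qquad r\to1 .
\end{equation}
The maps $\Phi_r$ form a normal family and satisfy $\Im\Phi_r(z)\ge\Im z$. A subsequential limit $\Phi$ cannot be identically $\infty$. Indeed, $G(z)\neq0$, while $G(w)\to0$ as $w\to\infty$ with $\Im w\ge\Im z$. So $\Phi$ is holomorphic, $\Im\Phi(z)\ge\Im z$ and $G\circ\Phi=G$. As above, $\Phi(iy)/(iy)\to1$. The derivative $F_\mu'=H_2/H_1^2$ tends to $1$ at infinity in the cone $|\Re z|\le\Im z$. Hence, $G$ is injective on the convex set $\{|\Re z|\le\Im z,\ \Im z\ge y_0\}$ for large $y_0$. It follows that $\Phi(iy)=iy$ for large $y$, which proves \eqref{Phiid}.

For fixed $z$, \eqref{Phi} and \eqref{Phiid} give $(r-1)G(z)=(G'(z)+o(1))(\Phi_r(z)-z)$. Therefore,
\[
S_1(z)=\lim_{r\to1}\frac{1-r}{\Phi_r(z)-z} .
\]
The imaginary part of this limit is nonpositive, because $\Im(\Phi_r(z)-z)\ge0$.
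\end{proof}

The next theorem is the main result of the paper.

\begin{theorem}\label{th:main}
Let $\mu$ be a selfdecomposable law or, more generally, the convolution of a selfdecomposable law and a log-concave law. Then
\begin{itemize}
\item[{\rm(i)}] $G_\mu$ satisfies \eqref{star}, and $\mu$ is monotonically selfdecomposable;
\item[{\rm(ii)}] for every $c\in(0,1]$, the law $\mu$ is a Dirichlet mean of order $c$, and its base measure $\alpha$ is given by
\begin{equation}\label{base}
\alpha((-\infty,x))+\tfrac12\alpha(\{x\})=1+\frac1{\pi c}\lim_{y\to0}\arg H_c(x+iy),\qquad x\in\R .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
In real terms, part (i) says that for each $y>0$ the function
\[
x\mapsto E\frac{x-X}{(x-X)^2+y^2}\Big/E\frac{y}{(x-X)^2+y^2}
\]
is nondecreasing, where $X$ has law $\mu$. This function equals $-\cot(\pi R_1(x+iy))$.
\end{remark}

\begin{proof}
Fix $c\in(0,1]$ and $y>0$. By Proposition~\ref{prop:red} and \eqref{Rx}, it has to be shown that $x\mapsto R_c(x+iy)$ is nondecreasing.

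Fix $\theta\in(0,1)$ and put $a=1-c+c\theta$ and $b=1-c\theta$. These numbers are positive and
\begin{equation}\label{ab}
a+b=2-c,\qquad \frac{a-b}{2}=c\Big(\theta-\frac12\Big).
\end{equation}
Let $X$, $Y$, $\xi_a$, $\xi_b'$ be independent. Here $X$ has law $\mu$, $Y$ is standard Cauchy, and $\xi_a$, $\xi_b'$ are gamma variables with unit scale and shapes $a$, $b$. For $T>0$, consider the superposition
\[
X_T:=X+yY+T\xi_a-T\xi_b' .
\]
Its law is the convolution of a law in $L$ and a log-concave law, so it is unimodal by Theorem~\ref{th:yam}. Its characteristic function is
\[
\varphi(s)\,e^{-y|s|}(1-iTs)^{-a}(1+iTs)^{-b}.
\]
Hence, $X_T$ has a smooth density $f_T$. By Fourier inversion and \eqref{ab},
\begin{equation}\label{fT}
T^{2-c}f_T'(x)=\frac1\pi\Re\int_0^\infty(-is)\,e^{-isx-sy}\varphi(s)\,(T^{-1}-is)^{-a}(T^{-1}+is)^{-b}\,ds .
\end{equation}

The integrand in \eqref{fT} is bounded in absolute value by the integrable function $s^{c-1}e^{-sy}$. For each $s>0$,
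\[
s\,(T^{-1}-is)^{-a}(T^{-1}+is)^{-b}\to s^{c-1}e^{i\pi c(\theta-1/2)},\qquad T\to\infty .
\]
Put $z=x+iy$. Taking complex conjugates in \eqref{Hc} and using \eqref{polar}, one obtains
\[
\int_0^\infty s^{c-1}e^{-isx-sy}\varphi(s)\,ds=\Gamma(c)\,e^{-i\pi c/2}\,\overline{H_c(z)}=\Gamma(c)\,|H_c(z)|\,e^{i\pi c(1/2-R_c(z))}.
\]
As $\Re(-ie^{iu})=\sin u$, dominated convergence yields
\begin{equation}\label{key}
\lim_{T\to\infty}T^{2-c}f_T'(x)=\frac{\Gamma(c)}{\pi}\,|H_c(z)|\,\sin\big(\pi c(\theta-R_c(z))\big).
\end{equation}
Since $c|\theta-R_c(z)|<1$, this limit has the sign of $\theta-R_c(z)$.

Suppose that $R_c(x_1+iy)>R_c(x_2+iy)$ for some $x_1<x_2$, and choose $\theta$ strictly between these two values. By \eqref{key}, $f_T'(x_1)<0<f_T'(x_2)$ for large $T$. This contradicts the unimodality of $X_T$ and proves the required monotonicity.

It remains to check \eqref{base}. By \eqref{CR}, $\arg H_c(z)=-c\int\arg(z-v)\alpha(dv)$. As $y\to0$, the value $\arg(x+iy-v)$ tends to $0$, $\pi/2$ or $\pi$ for $v<x$, $v=x$ or $v>x$, respectively. Bounded convergence completes the proof.
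\end{proof}

It follows that the classical limit laws of normalised sums also arise for monotonically independent summands.

\begin{corollary}
For each $\mu\in L$ there are laws $\nu_1,\nu_2,\dots$ such that $D_{1/n}(\nu_1\rhd\dots\rhd\nu_n)=\mu$ for all $n$, and $\max_{j\le n}\nu_j(\{|x|>\varepsilon n\})\to0$ for all $\varepsilon>0$.
\end{corollary}

\begin{proof}
With $\mu_r$ from \eqref{msd}, put $\nu_1=\mu$ and $\nu_j=D_j\mu_{1-1/j}$ for $j\ge2$. Dilations distribute over $\rhd$, so $D_j\mu=D_{j-1}\mu\rhd\nu_j$. This gives the identity. For $2\le j\le n$,
\[
\nu_j(\{|x|>\varepsilon n\})\le\mu_{1-1/j}(\{|x|>\varepsilon\}).
\]
By \eqref{Phiid}, $\mu_r\to\delta_0$ weakly as $r\to1$, so the right-hand side is small for large $j$. For each fixed $j$, the left-hand side tends to zero as $n\to\infty$.
\end{proof}

\begin{example}
Let $c=1$. The standard Cauchy law has $S_1(z)=1/(z+i)$ and is its own base measure. For the standard exponential law, $G_\mu(x+i0)=e^{-x}(\operatorname{Ei}(x)-i\pi)$ for $x>0$, where $\operatorname{Ei}$ is the exponential integral. By \eqref{base},
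\[
\alpha((0,x])=\frac12+\frac1\pi\arctan\frac{\operatorname{Ei}(x)}{\pi},\qquad x>0 .
\]
\end{example}

Closed formulas are rare, but some properties of the base measure can be read from the L\'evy triplet. For $\mu\in L$, put $\lambda:=k(0+)+k(0-)$ if $\sigma=0$, and $\lambda:=\infty$ if $\sigma>0$. If $\lambda<\infty$, then $\mu$ has the drift $\gamma_0:=\gamma-\int_{|x|\le1}x\,\Pi(dx)$.

\begin{proposition}\label{prop:atom}
Let $\mu\in L$, $c\in(0,1]$, and let $\alpha$ be the base measure of order $c$.
\begin{itemize}
\item[{\rm(i)}] If $\lambda\ge c$, then $\alpha$ has no atoms.
\item[{\rm(ii)}] If $\lambda<c$, then the only atom of $\alpha$ is $\gamma_0$, and $\alpha(\{\gamma_0\})=1-\lambda/c$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{CR} and dominated convergence,
\begin{equation}\label{atom}
c\,\alpha(\{x\})=\lim_{y\to0}\frac{\log|H_c(x+iy)|}{\log(1/y)} .
\end{equation}
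If $\lambda=0$, then $\mu=\alpha=\delta_{\gamma_0}$. Otherwise, take $0<\lambda'<\min(\lambda,c)$. If $\sigma=0$, then there is $\delta>0$ such that
\[
-\log|\varphi(s)|\ge\lambda'\int_0^\delta\frac{1-\cos sx}{x}\,dx\ge\lambda'\log s-C,\qquad s\ge1 .
\]
Thus, $|\varphi(s)|\le Cs^{-\lambda'}$ for all $s>0$, and this bound is also true if $\sigma>0$. By \eqref{Hc}, $|H_c(x+iy)|\le Cy^{\lambda'-c}$. So \eqref{atom} gives $c\,\alpha(\{x\})\le c-\min(\lambda,c)$ for all $x$. This proves (i) and the upper bound in (ii).

Let $\lambda<c$ and $y<1$. Then $X-\gamma_0$ is distributed as the sum of the points of a Poisson process with intensity $\Pi$. The probability that there are no points outside $[-y/2,y/2]$ is at least $Cy^\lambda$. The sum of the absolute values of the points in this interval has mean at most $\lambda y/2\le y/2$. By independence and Markov's inequality, $\mu([\gamma_0-y,\gamma_0+y])\ge Cy^\lambda$.

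For $z=\gamma_0+iy$, the real part of $e^{i\pi c/2}(z-x)^{-c}$ is nonnegative for all $x$, and it is at least $y^{-c}/2$ for $|x-\gamma_0|\le y$. Hence, $|H_c(z)|\ge Cy^{\lambda-c}$, and \eqref{atom} gives $c\,\alpha(\{\gamma_0\})\ge c-\lambda$.

Finally, let $m$ be a mode of $\mu$ and $x\ne m$. Then $\mu$ has a bounded density near $x$, so $|H_c(x+iy)|\le C\log(1/y)$ for small $y$. By \eqref{atom}, $x$ is not an atom. Thus, $\alpha$ has at most one atom.
\end{proof}

The next result shows that adding positive jumps and removing negative ones moves the base measure to the right.

\begin{proposition}\label{prop:order}
Let $\mu_0,\mu_1\in L$ have the functions $k_0,k_1$ in \eqref{kfun}. Suppose that $\kappa:=k_1-k_0$ is integrable on $[-1,1]$, that $x\kappa(x)\ge0$ for all $x\neq0$, and that for some $\beta\ge0$ the cumulant functions satisfy
\[
\mathcal K_1(s)-\mathcal K_0(s)=i\beta s+\int_\R(e^{isx}-1)\frac{\kappa(x)}{|x|}\,dx .
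\]
Then, for each $c\in(0,1]$, the base measure of $\mu_1$ stochastically dominates that of $\mu_0$.
\end{proposition}

\begin{proof}
For $\tau\in[0,1]$, the law with cumulant function $(1-\tau)\mathcal K_0+\tau\mathcal K_1$ belongs to $L$. Denote its functions $H_c$ and $R_c$ by $H$ and $R$. As $\int|e^{isx}-1|\,|\kappa(x)|\,|x|^{-1}dx\le C(1+|s|)$, one can differentiate \eqref{Hc} in $\tau$ and change the order of integration. This gives
\[
\partial_\tau H(z)=-\beta H'(z)+\int_\R\big(H(z-x)-H(z)\big)\frac{\kappa(x)}{|x|}\,dx .
\]
Divide by $H(z)$ and take imaginary parts. By \eqref{polar},
\[
\pi c\,\partial_\tau R(z)=-\beta\Im\frac{H'(z)}{H(z)}+\int_\R\frac{|H(z-x)|}{|H(z)|}\sin\big(\pi c(R(z-x)-R(z))\big)\frac{\kappa(x)}{|x|}\,dx .
\]
By Theorem~\ref{th:main}, $R$ is nondecreasing on horizontal lines. So the first term is nonpositive. The sine is nonpositive for $x>0$ and nonnegative for $x<0$, so the integral is nonpositive too. Hence, $R(z)$ is nonincreasing in $\tau$, and the claim follows from \eqref{base}.
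\end{proof}

\section{Limit theorem for base measures and sharpness}\label{sec:lim}

This section studies the laws $\mu^t$ for small $t$, where $\mu$ is infinitely divisible with triplet $(\gamma,\sigma^2,\Pi)$.

Let $c>0$, and suppose that for a sequence $t_n\to0$ the laws $\mu^{t_n}$ are Dirichlet means of order $c$ with base measures $\alpha_n$. Let $H_{c,n}$ and $S_{c,n}=G_{\alpha_n}$ be their transforms, and put
\[
N_n(z):=\frac{z^2S_{c,n}(z)-z}{t_n}=\frac1{t_n}\int_\R\frac{zv}{z-v}\,\alpha_n(dv).
\]
Then
\begin{equation}\label{ImN}
-\Im N_n(z)=\frac1{t_n}\int_\R\frac{\Im z}{|z-v|^2}\,v^2\alpha_n(dv)\ge0 .
\end{equation}
On the other hand, by the definition of $S_{c,n}$,
\[
N_n(z)=\frac{1}{z^cH_{c,n}(z)}\cdot\frac1{t_n}\int_\R h_z\,d\mu^{t_n},\qquad h_z(x):=\frac{x\,z^{c+1}}{(z-x)^{c+1}} .
\]
As $z^cH_{c,n}(z)\to1$ when $n\to\infty$, it follows from \eqref{gen} that for each $z\in\Cp$
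\begin{equation}\label{N}
N_n(z)\to N(z):=\gamma+\frac{(c+1)\sigma^2}{z}+\int_\R\big(h_z(x)-x\one_{|x|\le1}\big)\Pi(dx).
\end{equation}
In particular, $\Im N\le0$ on $\Cp$.

\begin{theorem}\label{th:conv}
For an infinitely divisible law $\mu$, the following conditions are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\mu$ is selfdecomposable;
\item[{\rm(ii)}] $\mu^t$ is monotonically selfdecomposable for all $t>0$;
\item[{\rm(iii)}] $\mu^{t_n}$ is monotonically selfdecomposable for some sequence of positive $t_n\to0$.
\end{itemize}
If they hold and $\alpha_t$ is the base measure of order $1$ of $\mu^t$, then for all $\psi\in C_c^\infty(\R\setminus\{0\})$
\begin{equation}\label{lim}
\frac1t\int_\R\psi\,d\alpha_t\to\int_\R x\psi'(x)\,\Pi(dx),\qquad t\to0 .
\end{equation}
\end{theorem}

\begin{remark}
By integration by parts, \eqref{lim} says that $\alpha_t/t$ converges vaguely on $\R\setminus\{0\}$ to the measure whose right and left tails are given by $k$. This is the L\'evy measure of the background driving L\'evy process of $\mu$, see \cite{JV}.
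\end{remark}

\begin{proof}
Condition (i) implies (ii) by Theorem~\ref{th:main}, and (ii) implies (iii).

Assume (iii). By Proposition~\ref{prop:red}, relations \eqref{ImN} and \eqref{N} hold with $c=1$. The function $-\pi^{-1}\Im N_n$ is the Poisson integral of the measure $t_n^{-1}v^2\alpha_n(dv)$. Pointwise convergence of nonnegative harmonic functions on $\Cp$ implies vague convergence on $\R$ of the measures in their Herglotz representations. Hence, with $\chi(v)=\psi(v)/v^2$, the Stieltjes inversion formula gives
\begin{equation}\label{inv}
\lim_{n\to\infty}\frac1{t_n}\int_\R\psi\,d\alpha_n=-\frac1\pi\lim_{y\to0}\int_\R\chi(u)\Im N(u+iy)\,du .
\end{equation}

Let us compute the right-hand side. Take a compact neighbourhood $J$ of the support of $\chi$ with $0\notin J$. Let $z=u+iy$, where $u$ is in the support of $\chi$ and $y\le1$. For $x\notin J$ one has $|\Im h_z(x)|\le C\min(1,x^2)$, and $\Im h_z(x)\to0$ as $y\to0$. Therefore, the integral over $\R\setminus J$ in \eqref{N} does not contribute to the limit. Neither does the term $\gamma+2\sigma^2/z$. For $x\in J$, use the identity
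\[
h_z(x)=x+\frac{2x^2}{z-x}+\frac{x^3}{(z-x)^2}.
\]
Let $p_y$ be the Poisson kernel. Integration by parts in the last term gives
\[
-\frac1\pi\int_\R\chi(u)\Im h_{u+iy}(x)\,du=2x^2(p_y*\chi)(x)+x^3(p_y*\chi')(x).
\]
As $y\to0$, this converges uniformly on $J$ to $2x^2\chi(x)+x^3\chi'(x)=x\psi'(x)$. Since $\Pi(J)<\infty$, the limit in \eqref{inv} equals $\int x\psi'(x)\Pi(dx)$.

It follows that this integral is nonnegative whenever $\psi\ge0$. Thus, the distributional derivative of $x\,\Pi(dx)$ is nonpositive on each open half-line. So $x\,\Pi(dx)$ has a nonincreasing density on each of them, which is \eqref{kfun}. This proves (i). Under (ii), the computation applies to every sequence $t_n\to0$ and gives \eqref{lim}.
\end{proof}

\begin{example}
Let $\gamma=0$, $\sigma=1$ and $\Pi(dx)=\one_{|x|\le1}dx$. The L\'evy measure is symmetric and unimodal, so all $\mu^t$ are unimodal by Medgyessy's theorem \cite{Med}. However, $k(x)=|x|\one_{|x|\le1}$ is not monotone on $(0,\infty)$. By Theorem~\ref{th:conv}, condition \eqref{star} fails for $\mu^t$ for all sufficiently small $t$. Thus, selfdecomposability in Theorem~\ref{th:main} cannot be replaced by infinite divisibility and unimodality of all convolution powers.
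\end{example}

The next theorem shows that the range $c\le1$ in Theorem~\ref{th:main} cannot be enlarged.

\begin{theorem}\label{th:sharp}
Let $\mu$ be the Dickman law, with $\mathcal K(s)=\int_0^1(e^{isx}-1)x^{-1}dx$. For each $c>1$ there is $t_0>0$ such that the selfdecomposable laws $\mu^t$, $0<t<t_0$, are not Dirichlet means of order $c$.
\end{theorem}

\begin{proof}
Otherwise, \eqref{N} holds along a sequence $t_n\to0$, and the function
\[
N(z)=\int_0^1\frac{z^{c+1}}{(z-x)^{c+1}}\,dx=\frac{z^{c+1}}{c}\big((z-1)^{-c}-z^{-c}\big)
\]
has a nonpositive imaginary part on $\Cp$. As $c>1$, there is $\vartheta\in(0,\pi)$ with $\pi<c\vartheta<2\pi$. Then $c\,\varepsilon^cN(1+\varepsilon e^{i\vartheta})\to e^{-ic\vartheta}$ as $\varepsilon\to0$. The imaginary part of this limit is positive, which is a contradiction.
\end{proof}

Dirichlet means in $\R^d$ are defined in the same way, with a base measure on $\R^d$. By Theorem~\ref{th:main}, all one-dimensional projections of a selfdecomposable vector are Dirichlet means of each order $c\le1$. The vector itself need not be one.

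\begin{proposition}\label{prop:dim}
Let $c>0$ and $d>4+6/c$. Then the standard normal law on $\R^d$ is not a Dirichlet mean of order $c$.
\end{proposition}

\begin{proof}
Suppose that it is, and let $V$ be distributed according to the base measure. For each unit vector $e$, the law of $e\cdot V$ is the base measure of the standard normal law on $\R$. For the latter law, as $z\to\infty$ in any cone $|\Re z|\le C\Im z$,
\[
z^cH_c(z)=1+\frac{c(c+1)}{2z^2}+\frac{c(c+1)(c+2)(c+3)}{8z^4}+o(|z|^{-4}).
\]
Hence,
\[
S_c(z)=\frac1z+\frac{c+1}{z^3}+\frac{(c+1)(2c+3)}{z^5}+o(|z|^{-5}).
\]
By the Hamburger--Nevanlinna theorem \cite[Theorem 3.2.1]{Akh}, the coefficients of such an expansion of a Cauchy transform are the moments of the law. So $E(e\cdot V)^2=c+1$ and $E(e\cdot V)^4=(c+1)(2c+3)$. Averaging over the unit sphere gives
\[
E\|V\|^2=d(c+1),\qquad E\|V\|^4=\frac{d(d+2)}{3}(c+1)(2c+3).
\]
The inequality $E\|V\|^4\ge(E\|V\|^2)^2$ now reads $cd\le4c+6$, contrary to the assumption.
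\end{proof}

\section{Conclusions and future work}\label{sec:con}

The paper established that L\'evy's class $L$ is contained in its monotone counterpart. The results can be summarised as follows.
\begin{itemize}
\item[-] Every selfdecomposable law has a starlike Cauchy transform and is a Dirichlet mean of each order $c\le1$ (Theorem~\ref{th:main}).
\item[-] Starlikeness of the small-time marginals characterises selfdecomposable L\'evy processes. The rescaled base measures converge to the L\'evy measure of the background driving process (Theorem~\ref{th:conv}).
\item[-] The base measure has at most one atom, with an explicit mass, and it depends monotonically on the jumps (Propositions~\ref{prop:atom} and~\ref{prop:order}).
\item[-] The representation as a Dirichlet mean can fail for each $c>1$, and for every $c$ it can fail in high dimensions (Theorem~\ref{th:sharp} and Proposition~\ref{prop:dim}).
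\end{itemize}

Several questions remain. One is to determine the largest admissible order $c$ for an individual selfdecomposable law in terms of its function $k$. Another is to describe the selfdecomposable laws on the plane which are Dirichlet means. Finally, the proof of Theorem~\ref{th:main} rests on Yamazato's theorem, and the paper does not address whether non-symmetric selfdecomposable laws on $\R^d$, $d\ge2$, are unimodal.

\end{document}
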